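\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Global Synchronization of Chaotic Maps by Random Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that random delay times drive an array of logistic maps to its
homogeneous steady state from almost every initial condition, and we
determine the range of couplings in which this happens on all topologies.
For fully chaotic maps the range is $1/2<\epsilon<3/4$. Inside it, any
connected array of $N$ maps synchronizes with high probability, provided
that the delay distribution is broad and each node has at least a constant
times $\sqrt{\ln N}$ links. Both ends of the range and the order
$\sqrt{\ln N}$ are optimal. The required width of the distribution does
not grow with the mean delay, and a large average number of links is not
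sufficient. For stronger coupling we prove global synchronization under
an explicit spectral condition.
\end{abstract}

\maketitle

Networks of nonlinear units can settle into collective states that no
unit sustains alone. Populations of neurons, cardiac cells and lasers are
familiar examples \cite{book}. Linear stability is only part of the
explanation of such a state. A large system may have many attractors, and
one also needs to know which initial conditions lead to it.

Communication delays strongly affect which state is selected. A common
delay can synchronize chaotic maps \cite{ajw}, and a spread of delays
favors the quenching of limit-cycle oscillators, even when the mean delay
is large \cite{atay}. Masoller and Mart\'{\i} \cite{mm} found numerically
that logistic maps coupled with random delays come to rest at a fixed point
which is unstable for the isolated map. In their simulations the effect was
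governed by the average number of links rather than by the topology. It set
in when the ratio $c^*$ of the width of the delay distribution to its mean
reached about $0.5$. Later simulations mapped the transition in detail
\cite{ponce,ma} and showed that starlike arrays lose synchrony at very
strong coupling \cite{ponce}. The analytical results are linear. They
include exact conditions for a common delay \cite{ak}, instability
conditions for one map with several feedback loops \cite{mpm}, a necessary
condition for distributed delays \cite{gong}, and master stability
functions for heterogeneous delay-coupled networks \cite{bmm}. Global
criteria that are insensitive to the delays, such as those of \cite{bw},
cannot apply, because without delays the state is unstable.

To our knowledge, then, the convergence observed in \cite{mm} has not been
proved, nor has the extent of its independence of the topology been
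determined. In this Letter we address both questions for broad delay
distributions. We treat the full nonlinear dynamics of a finite array with
quenched delays. The mechanism is that the delays make the input of each map
vary slowly, so that the map responds through a time-averaged
characteristic, whose iterates contract to the fixed point. The picture of
an element as a driven map is taken from \cite{pc,mpm}. Iterating a static
characteristic is the idea behind the small-gain theorem for monotone
systems \cite{as}. That theorem is not available here, since the maps are
not monotone and may oscillate under a constant input. We also use the
argument of the circle criterion \cite{zames} and a random matrix
inequality \cite{bvh}.

The model is that of \cite{mm},
\begin{equation}
\label{model}
x_i(t+1)=(1-\epsilon)f[x_i(t)]
+\frac{\epsilon}{b_i}\sum_{j=1}^N\eta_{ij}f[x_j(t-\tau_{ij})],
\end{equation}
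with $f(x)=ax(1-x)$, $3<a\le4$ and $0<\epsilon<1$. The symmetric matrix
$\eta$ is the adjacency matrix of a connected graph with $N\ge2$ nodes,
degrees $b_i$ and minimum degree $b$. We put
$S_{ij}=\eta_{ij}/\sqrt{b_ib_j}$, so that $\|S\|=1$. The delays are
independent, and equal $k\ge0$ with probability $p_k$. Their mean
$\bar\tau$ is finite. With $p_{-1}=0$, define
\[
g(z)=\sum_{k\ge0}p_kz^{-k},\qquad V=\sum_{k\ge0}|p_k-p_{k-1}|,\qquad
\Lambda=N(1+\bar\tau).
\]
Our assumption is that, for a small $\delta>0$,
\begin{equation}
\label{hyp}
V\le\delta,\qquad b\ge\delta^{-1}\sqrt{\ln\Lambda}.
\end{equation}
A unimodal distribution has $V=2\max_kp_k$. Hence $V\le2/c$ for the
exponential and Gaussian delays of width $c$ considered in \cite{mm}, if
the latter are conditioned to be nonnegative.

The steady state is $x_i(t)=x_0=1-1/a$, where $f$ has slope $-\mu$ with
$\mu=a-2$. We say that the array \emph{synchronizes globally} if this state
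is linearly stable and if every orbit with initial history in $[0,1]$ either
converges to it or becomes identically zero after finitely many steps. The
second alternative has Lebesgue measure zero. Indeed, each $x_i(t)$ is a
polynomial in the initial data, and it does not vanish when all data equal
$x_0$. This remains true if the history is generated by the uncoupled maps,
as in \cite{mm}.

We first state the results. Let
\[
\epsilon_-=\frac{a-3}{a-2},\qquad \epsilon_+=\frac{a-1}{2(a-2)},
\]
which equal $1/2$ and $3/4$ for $a=4$.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\epsilon_-<\epsilon<\epsilon_+$. There is
$\delta>0$, depending only on $a$ and $\epsilon$, such that every array
satisfying (\ref{hyp}) synchronizes globally with probability at least
$1-1/N$.}

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\epsilon_+\le\epsilon<1$, and let $D$ be the
closed disk with diameter $[-1/(a-1),1]$. The conclusion of Theorem 1 holds
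for the arrays that also satisfy}
\begin{equation}
\label{disk}
1-\epsilon+\epsilon\lambda g(z)\in D
\quad\text{for all $|z|=1$ and all eigenvalues $\lambda$ of $S$.}
\end{equation}

\noindent
\textbf{Theorem 3.} \emph{The steady state is linearly unstable in the
following cases.}

(i) \emph{For $\epsilon<\epsilon_-$: with probability at least $1-1/N$, on
every array satisfying (\ref{hyp}) with $\delta=\delta(a,\epsilon)$ small
enough.}

(ii) \emph{For $\epsilon>\epsilon_+$: on every bipartite graph, whatever
the delays.}

(iii) \emph{For any $\epsilon$ and any fixed distribution with $V<2$: with
probability tending to one, on a sequence of connected graphs with
$N\to\infty$, $b\ge c_p\sqrt{\ln N}$ and average degree at least $N/5$.
Here $c_p>0$ depends only on the distribution.}
\medskip

Thus, apart from its endpoints, the interval in Theorem 1 is exactly the
range in which broad delays synchronize all well-connected topologies. For a
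fixed distribution the order $\sqrt{\ln N}$ cannot be lowered, and the
minimum degree cannot be replaced by the average degree. Since $\bar\tau$
enters (\ref{hyp}) only through $\Lambda$, the ratio $c^*$ can be
arbitrarily small. The threshold $c^*\approx0.5$ of \cite{mm}, which was
measured at $\epsilon=1$, therefore does not extend to this interval.

Condition (\ref{disk}) is easy to check for exponential delays,
$p_k=(1-q)q^k$ with $q=e^{-1/c}$. Here $\mathrm{Re}(1/g)\ge1$ on the unit
circle, so $g$ lies in the disk with diameter $[0,1]$. It is then enough
that all $\lambda\ge-1/3$. This covers complete graphs, rings with many
neighbors, and the small-world graphs of \cite{mm} for large $N$
\cite{note}. On these graphs, with $a=4$ and under (\ref{hyp}), the steady
state is unstable for $\epsilon<1/2$ and attracts almost every orbit for
$1/2<\epsilon<1$.

Let us now turn to the proofs. For a bounded field $w=(w_i(t))$ write
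$w^+(t)=w(t+1)$, $\Delta w=w^+-w$, and
\[
(Kw)_i(t)=\frac1{b_i}\sum_j\eta_{ij}w_j(t-\tau_{ij}),\qquad
M=1-\epsilon+\epsilon K .
\]
Equation (\ref{model}) reads $x^+=Mf(x)$. For a time horizon $L$ put
\[
\langle w\rangle=\sum_{t=0}^L\sum_ib_iw_i(t),\qquad
\|w\|=\langle w^2\rangle^{1/2}.
\]
We write $X\preceq Y$ if $X\le Y+O(1)$ as $L\to\infty$. The $O(1)$ term may
depend on the array and on the orbit. It absorbs time shifts and the values
of fields at finitely many initial times. In contrast, constants $C$ depend
only on $a$ and $\epsilon$, and constants $C_n$ also on an integer $n$.

The operators $K$ and $M$ are averages. Since $\eta$ is symmetric, they
preserve $\langle w\rangle$ up to $O(1)$, and Jensen's inequality gives
$\|Kw\|\preceq\|w\|$. In the variables $\sqrt{b_i}\,w_i$, the operator $K$
is a convolution in time with transfer matrix
$\hat K_{ij}(z)=S_{ij}z^{-\tau_{ij}}$. Parseval's identity, applied to $w$
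truncated to $[0,L]$, gives
\begin{equation}
\label{slow}
\|\Delta Kw\|^2\preceq\kappa^2\|w\|^2,\qquad
\kappa=\max_{|z|=1}|z-1|\,\|\hat K(z)\| .
\end{equation}
Let $\nu=\max_{|z|=1}\|\hat K(z)-g(z)S\|$. Since $|z-1||g(z)|\le V$ on the
unit circle, $\kappa\le V+2\nu$.

\medskip\noindent
\textbf{Lemma 1.} \emph{With probability at least $1-1/N$,
$\nu\le C(b^{-1/2}+b^{-1}\sqrt{\ln\Lambda})$.}

\emph{Proof.} We use Corollary 3.12 and Remark 3.13 of \cite{bvh}. Let $X$
be a real symmetric $n\times n$ matrix whose entries on and above the
diagonal are independent and centered, with $|X_{ij}|\le\sigma_*$ and
$\sum_j\mathbb{E}X_{ij}^2\le\sigma^2$ for all $i$. Then, for a universal
$C_0$ and all $s\ge0$,
\[
\mathbb{P}(\|X\|\ge C_0\sigma+s)\le n\exp[-s^2/(C_0\sigma_*^2)].
\]
Let $Y$ be the real or the imaginary part of $W(z)=\hat K(z)-g(z)S$, and
take $X=\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$. We may
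use $\sigma^2=1/b$ and $\sigma_*=2/b$. For each $|z|=1$ this gives
\[
\mathbb{P}\big(\|W(z)\|\ge2C_0b^{-1/2}+2s\big)\le4N\exp[-b^2s^2/(4C_0)].
\]
By Markov's inequality, all delays are at most $\Lambda^4$ except with
probability $N^2\bar\tau/\Lambda^4\le1/(2N)$. In that case the entries of
$dW(e^{i\theta})/d\theta$ are bounded in modulus by those of $2\Lambda^4S$,
so its norm is at most $2\Lambda^4$. A grid of at most $7\Lambda^5$ points
then determines $\nu$ to within $1/\Lambda\le1/b$. A union bound over the
grid, with $s=Cb^{-1}\sqrt{\ln\Lambda}$, finishes the proof. $\square$
\medskip

Under (\ref{hyp}) we may therefore assume $\kappa,\nu\le C\sqrt\delta$. The
rest of the proof of Theorems 1 and 2 is deterministic.

Next we deal with the other steady state, $x=0$. For $a=4$ a map that comes
close to $1$ can be thrown close to $0$, so we cannot assume that orbits stay
away from it. We remove such episodes and estimate the error this causes.
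Fix $0<m\le1/4$. Let $B$ be the set of points $(i,t)$ where $x<m$, let $G$
be the set where $x>1-m$, and let $J$ be the rest. Put $\tilde x=x$ on $J$
and $\tilde x=x_0$ on $B\cup G$. Define $u$, $v$ and the error $e$ by
\begin{equation}
\label{pseudo}
u=\tilde x-x_0,\qquad v=f(\tilde x)-x_0=(1-a\tilde x)u,\qquad u^+=Mv+e .
\end{equation}
Note that $|v|\le3|u|$ and $f(\tilde x)\ge m$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $\epsilon_-<\epsilon<1$. For a suitable
$m=m(a,\epsilon)$, every orbit satisfies $\|e\|\preceq C\kappa\|u\|$. If
$\|u\|=O(1)$, the orbit converges to $x_0$ or is eventually zero.}

\emph{Proof.} Let $\ell=f(m)$ and $\omega(x)=\min(x,\ell)$. Concavity gives
$\omega(x^+)\ge M\omega(f(x))$, so
$\langle\omega(f(x))-\omega(x)\rangle\preceq0$. The summand is at least $x$
on $B$, where $2x\le f(x)\le\ell$. It is nonnegative on $J$ and at least
$-\ell$ on $G$. Hence
\begin{equation}
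\label{mass}
\langle x\one_B\rangle\preceq\ell\langle\one_G\rangle .
\end{equation}
Consider the fluxes into and out of $B$,
\[
\Phi_{\rm in}=\langle\one_B^+\,M\one_{B^c}\rangle,\qquad
\Phi_{\rm out}=\langle\one_{B^c}^+\,M\one_B\rangle .
\]
Their difference is $\langle\one_B^+-M\one_B\rangle=O(1)$. Since
$x^+\ge\ell M\one_J$, Eq.~(\ref{mass}) shows that both are
$\preceq2\langle\one_G\rangle$. Treating separately the cases in which
$(i,t+1)$ belongs to $J$, $B$ or $G$, we find
\[
|e|\le\one_{B^c}^+M\one_B+M\one_G+\one_B^+M\one_{B^c}+\one_G^+ .
\]
As $|e|\le1$, it follows that $\|e\|^2\preceq6\langle\one_G\rangle$. The
first assertion thus reduces to
\begin{equation}
\label{top}
\langle\one_G\rangle\preceq C\kappa^2\|u\|^2 .
\end{equation}

For $a<4$ take $m<1-a/4$. Then $G$ has no points with $t\ge1$. For $a=4$ we
have $\epsilon>1/2$ and
\[
1-x^+=(1-\epsilon)(2x-1)^2+\epsilon[1-Kf(x)].
\]
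If $(i,t+1)\in G$ and $t\ge1$, then at node $i$
\[
Kf(x)(t)>1-2m,\qquad
\epsilon Kf(x)(t-1)\le x(t)<\tfrac12\big[1+\sqrt{m/(1-\epsilon)}\big].
\]
The field $w=\max(f(x)-3/4,0)$ satisfies $f(x)-3/4\le w\le f(x)/4$. Thus
\[
Kw(t)-Kw(t-1)\ge\frac14-2m-\frac{1+\sqrt{m/(1-\epsilon)}}{8\epsilon},
\]
and we choose $m$ so small that the right side is positive. Moreover $w=0$
on $B\cup G$, so $w\le|v|$ everywhere. Now (\ref{slow}) gives (\ref{top}).

Suppose that $\|u\|=O(1)$. Then $u\to0$, $G$ is finite, and both fluxes are
bounded. Each nonzero term of a flux is at least
$\min(\epsilon,1-\epsilon)$, so there are finitely many such terms. At late
times, therefore, the points $(i,t+1)$, $(i,t)$ and $(j,t-\tau_{ij})$, for
all neighbors $j$ of $i$, are all in $B$ or all outside $B$. By
connectedness, from some time $t_1$ on the whole array is outside $B$ or
the whole array is in $B$. In the first case $x\to x_0$. In the second,
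$Q=\sum_{t\ge t_1}\sum_ib_ix_i(t)$ is finite by (\ref{mass}). Summing
(\ref{model}) and using $f(x)\ge2x$ gives $Q\ge2Q$, so $Q=0$. $\square$
\medskip

We now assume $\epsilon_-<\epsilon<\epsilon_+$ and study one map with a
constant input $0<h\le a/4$,
\[
T_h(x)=(1-\epsilon)f(x)+\epsilon h .
\]
Put $A=(1-\epsilon)a$, $\alpha=(1-\epsilon)\mu$, $\beta=\epsilon\mu$ and
$\gamma=\beta/(1+\alpha)$. The condition $\epsilon>\epsilon_-$ means
$\alpha<1$. The condition $\epsilon<\epsilon_+$ means $\gamma<1$, or
equivalently $(2\epsilon-1)\mu<1$.

The map $T_h$ sends $[0,1]$ into itself and has a negative fixed point
$x_-$. On $(x_-,1-x_-)\supset[0,1]$ it is affinely conjugate to the logistic
map on $(0,1)$ with parameter
\[
r(h)=1+\sqrt{(A-1)^2+4A\epsilon h}.
\]
This function is increasing and concave, with $r(x_0)=2+\alpha<3$ and
$r(a/4)=1+\sqrt{1+a\alpha}<1+\sqrt5$. It is classical that for
$1<r<1+\sqrt6$ every logistic orbit in $(0,1)$ tends to the nonzero fixed
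point or, if $r>3$, possibly to the unique two-cycle \cite{coppel}. For
$T_h$ the fixed point is $x^*(h)=(A-2+r)/(2A)$, and the midpoint of the
cycle is $(A+1)/(2A)$. The corresponding time averages of $f$ are
\[
\psi(h)=f(x^*(h))=\frac{x^*(h)-\epsilon h}{1-\epsilon},\qquad
\chi(h)=\frac{(A+1)/(2A)-\epsilon h}{1-\epsilon}.
\]
We use the formula for $\chi$ for all $h$. Then $\chi<\psi$ exactly when the
cycle exists, and the time average of $f$ along any orbit lies between
$\varphi=\min(\psi,\chi)$ and $\psi$.

Both $\varphi$ and $\psi$ are concave and positive. For $h<x_0$ we have
$f(x^*)>x^*$, and hence $\varphi(h)=\psi(h)>h$. We also have
\begin{equation}
\label{lines}
\psi(h)\le x_0-\gamma(h-x_0),\qquad
\chi(h)>2x_0-h\quad\text{if } h\ge x_0 .
\end{equation}
The first bound holds for all $h$, because its right side is the tangent to
$\psi$ at $x_0$. For the second, note that
\[
(1-\epsilon)[\chi(h)+h-2x_0]=\frac{1-\alpha}{2A}-(2\epsilon-1)(h-x_0).
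\]
This is clearly positive if $\epsilon\le1/2$. For $\epsilon>1/2$ it is
positive because $1-\alpha\ge2\epsilon-1$, $2A<a$ and $h-x_0\le1/a$.

Let $I_0=[\min(m,\varphi(a/4)),\,a/4]$. For closed intervals with
$x_0\in I\subset I_0$ define $\Psi(I)=[\min_I\varphi,\max_I\psi]$. Since
$\varphi$ attains its minimum at an endpoint, $\Psi(I_0)\subset I_0$. The
intervals $I_{k+1}=\Psi(I_k)$ therefore decrease, and all contain $x_0$.

\medskip\noindent
\textbf{Lemma 3.} \emph{The intervals $I_k$ shrink to the point $x_0$.}

\emph{Proof.} By continuity their intersection $[h_-,h_+]$ is fixed by
$\Psi$. From (\ref{lines}), $h_+-x_0\le\gamma(x_0-h_-)$, so it suffices to
exclude $h_-<x_0$. In that case $\varphi(h_-)>h_-$, which forces
$h_-=\varphi(h_+)$ and $h_+>x_0$. Since $\chi(h_+)>2x_0-h_+>h_-$, we have
$h_-=\psi(h_+)$.

Let $h_1$ maximize $\psi$ on $[h_-,h_+]$. By (\ref{lines}), $h_1<x_0$. The
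points $\xi_1=x^*(h_1)<\xi_2=x^*(h_+)$ satisfy $f(\xi_1)=h_+$,
$f(\xi_2)=h_-$ and
\[
\xi_1\ge(1-\epsilon)h_++\epsilon h_-,\qquad
\xi_2=(1-\epsilon)h_-+\epsilon h_+ .
\]
Subtracting, and using $h_+-h_-=a(\xi_1+\xi_2-1)(\xi_2-\xi_1)$, we obtain
$2\epsilon>1$ and
\begin{equation}
\label{cycle}
(2\epsilon-1)\,a\,(\xi_1+\xi_2-1)\ge1 .
\end{equation}
We claim that $\bar\xi=(\xi_1+\xi_2)/2\le x_0$. If $h_1=h_-$, then
$\bar\xi=[f(\xi_1)+f(\xi_2)]/2\le f(\bar\xi)$, which gives the claim.
Otherwise $\psi'(h_1)=0$, so $\xi_1=1/2$ and
$2\bar\xi\le1/2+a/4\le2x_0$, the last step being $(a-2)(a-4)\le0$. Hence
(\ref{cycle}) implies $(2\epsilon-1)\mu\ge1$, a contradiction. $\square$

\medskip\noindent
\emph{Proof of convergence in Theorem 1.} From now on $h$ also denotes the
field $Kf(\tilde x)=x_0+Kv$. It takes values in $I_0$, and
\[
\tilde x^+=T_h(\tilde x)+e,\qquad \|\Delta h\|+\|e\|\preceq C\kappa\|u\|,
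\]
by (\ref{slow}) and Lemma 2. Let
$F_n(x,h)=n^{-1}\sum_{k=0}^{n-1}f(T_h^kx)$. Since $T_h(x)$ is Lipschitz in
both variables, at each node
\[
\Big|\frac1n\sum_{k=0}^{n-1}f[\tilde x(t+k)]-F_n(\tilde x(t),h(t))\Big|
\le C_n\sum_{k=0}^{n-1}\big(|\Delta h|+|e|\big)(t+k).
\]
Applying $K$ to the average on the left gives $n^{-1}\sum_kh(t+k)$, which
differs from $h(t)$ by at most $\sum_k|\Delta h(t+k)|$. Therefore
\begin{equation}
\label{closed}
\|h-KF_n(\tilde x,h)\|\preceq C_n\kappa\|u\| .
\end{equation}

For every $\theta>0$ there is an $n$ such that
\begin{equation}
\label{unif}
\varphi(h)-\theta\le F_n(x,h)\le\psi(h)+\theta
\quad\text{on }[0,1]\times I_0 .
\end{equation}
Otherwise take a violating orbit segment for each $n$. Along a subsequence,
the inputs converge to some $h$ and the empirical measures converge to an
invariant measure of $T_h$. The mean of $f$ in this measure lies outside
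$[\varphi(h),\psi(h)]$. This is impossible, because all time averages lie
inside.

Call an interval $I$ \emph{confining} if
$\|\dist(h,I)\|\preceq C_I\kappa\|u\|$, with $C_I$ depending only on $a$,
$\epsilon$ and $I$. We show by induction that every closed interval $I'$
containing $I_k$ in its interior is confining. For $k=0$ the distance
vanishes. Suppose that $I'$ contains $I_{k+1}$ in its interior. By
continuity of $\Psi$ and (\ref{unif}), there are an integer $n$ and a closed
interval $I$, a neighborhood of $I_k$ relative to $I_0$, such that
$F_n([0,1]\times I)\subset I'$. The interval $I$ is confining by the
induction hypothesis, since $h\in I_0$. The distance to $I'$ is a convex
function and $F_n$ is Lipschitz, so
\[
\dist(KF_n,I')\le K\dist(F_n,I')\le C_nK\dist(h,I).
\]
Together with (\ref{closed}), this shows that $I'$ is confining. By
Lemma 3, every closed interval with $x_0$ in its interior is confining.

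Fix such an interval $U\subset I_0$, so small that $r<3$ and
$|\psi'|\le\gamma'<1$ on $U$. For $h\in U$ the point $x^*(h)$ is linearly
stable and attracts all of $[0,1]$. By compactness there is $\vartheta<1$
with
\begin{equation}
\label{expo}
|T_h^kx-x^*(h)|\le C\vartheta^k|x-x^*(h)|\quad\text{on }[0,1]\times U .
\end{equation}
Average over $k$, and for $h\notin U$ compare with the nearest point of $U$.
On $[0,1]\times I_0$ this yields
\[
|F_n(x,h)-x_0|\le\gamma'|h-x_0|+\frac Cn\big(|x-x_0|+|h-x_0|\big)
+C_n\dist(h,U).
\]
Since $U$ is confining, (\ref{closed}) gives, for $y=h-x_0$,
\begin{equation}
\label{gain1}
\|y\|\preceq\gamma'\|y\|+\frac Cn\big(\|u\|+\|y\|\big)+C_n\kappa\|u\| .
\end{equation}
Now use (\ref{expo}) at $h=x_0$, with $k$ fixed so that
$C\vartheta^k\le1/2$. It gives
$|u(t+k)|\le|u(t)|/2+C\sum_{j<k}(|y|+|e|)(t+j)$, and hence
\begin{equation}
\label{gain2}
\|u\|\preceq C\|y\|+C\kappa\|u\| .
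\end{equation}
Choose first $n$ large and then $\kappa$ small, both in terms of $a$ and
$\epsilon$ only. Then (\ref{gain2}) gives $\|u\|\preceq C\|y\|$, and
(\ref{gain1}) gives $\|y\|\preceq\frac12(1+\gamma')\|y\|$. Thus $\|y\|$ and
$\|u\|$ are $O(1)$, and Lemma 2 applies. $\square$

\medskip\noindent
\emph{Proof of convergence in Theorem 2.} Let $\zeta>0$ and $\rho$ be the
center and the radius of $D$, so that $\zeta+\rho=1$. Take $|z|=1$. Since
$1-\epsilon\le1-\epsilon_+<1/(a-1)$, the point $(1-\epsilon)/z$ lies in $D$.
Each eigenvalue of the normal matrix $[1-\epsilon+\epsilon g(z)S]/z$ is
therefore within $|g(z)|$ of $D$. By (\ref{disk}) it is also within $|z-1|$
of $D$, and the smaller of these two numbers is at most $\sqrt V$.
Consequently $R(z)=[1-\epsilon+\epsilon\hat K(z)]/z$ satisfies
\begin{equation}
\label{circle}
\|R(z)-\zeta\|\le\rho+\sqrt V+\nu .
\end{equation}
By Parseval's identity and (\ref{pseudo}),
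\[
\|u-\zeta v\|\preceq(\rho+\sqrt V+\nu)\|v\|+\|e\| .
\]
On the other hand, at every point
\[
(u-\zeta v)^2-\rho^2v^2=(u-v)\Big(u+\frac v{a-1}\Big)
=\frac{af(\tilde x)}{a-1}\,u^2\ge mu^2 .
\]
Since $\|u-\zeta v\|+\rho\|v\|\le4\|u\|$, we get
$\|u-\zeta v\|-\rho\|v\|\ge m\|u\|/4$. Hence
$m\|u\|\preceq C(\sqrt V+\nu+\kappa)\|u\|$. For small $\delta$ this gives
$\|u\|=O(1)$, and Lemma 2 applies. $\square$
\medskip

Finally, we carry out the linear analysis, which completes Theorems 1 and 2
and proves Theorem 3. With $\alpha=(1-\epsilon)\mu$ and $\beta=\epsilon\mu$
as before, the nonzero multipliers of the steady state are the roots of
\begin{equation}
\label{char}
\det[z+\alpha+\beta\hat K(z)]=0 .
\end{equation}
In Theorem 1, the matrix $\beta\hat K(z)/(z+\alpha)$ is analytic for
$|z|\ge1$, including infinity. On the unit circle its norm is at most
$\beta\min(1,\kappa/|z-1|)/|z+\alpha|$. This is below one near $z=1$ because
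$\gamma<1$, and on the rest of the circle when $\kappa$ is small. By the
maximum principle, (\ref{char}) has no root with $|z|\ge1$. In Theorem 2,
such a root would make $-1/\mu$ an eigenvalue of $R(z)$. This is impossible
for small $\delta$, because $-1/\mu\notin D$ and (\ref{circle}) extends to
$|z|\ge1$ by the maximum principle.

\medskip\noindent
\emph{Proof of Theorem 3.} (i) Here $\alpha>1$. The disk
$|z+\alpha|\le(\alpha-1)/2$ lies in the region $\mathrm{Re}\,z<-1$. There
the maximum principle gives $\|\hat K(z)\|\le\kappa/|1-1/z|\le\kappa$. If
$\beta\kappa<(\alpha-1)/2$, the matrices $z+\alpha+s\beta\hat K(z)$ are
invertible on the boundary of the disk for all $0\le s\le1$. By the argument
principle, (\ref{char}) has $N$ roots inside.

(ii) The instability is a crossing at $z=1$, as for a common delay
\cite{ak}. For real $z\ge1$ the matrix $\hat K(z)$ is nonnegative. Its
Perron root $\lambda(z)\le1$ is continuous, with $\lambda(1)=1$. On a
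bipartite graph $-\lambda(z)$ is also an eigenvalue. The function
$z+\alpha-\beta\lambda(z)$ is negative at $z=1$, because
$\epsilon>\epsilon_+$, and positive for large $z$. So (\ref{char}) has a
root $z>1$.

(iii) Since $V<2$, there is an even $k$ with $0<p_k<1$. Choose $s>0$ with
$s^2\ln(1/p_k)<1$, and let $b=\lfloor s\sqrt{\ln n}\rfloor$. Take $n$ cliques
of $b+1$ nodes and one clique of $n(b+1)$ nodes. Join one node of each clique
to an additional hub. For large $n$ the minimum degree is
$b\sim s\sqrt{\ln N}$, and the average degree is asymptotic to $N/4$.

Call a small clique uniform if all its delays, including the two on its link
to the hub, equal $k$. These events are independent, and each has probability
$p_k^{b^2+b+2}$. Since $np_k^{b^2+b+2}\to\infty$, there are two uniform
cliques with probability tending to one. Opposite perturbations of these two
cliques cancel at the hub, so they form an invariant subspace of the
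linearized dynamics.

The matrix $\eta_{ij}/b_i$ restricted to one clique has row sums at least
$b/(b+1)$, so its Perron root is $\lambda\ge b/(b+1)$. Every nonzero solution
of $z+\alpha+\beta\lambda z^{-k}=0$ is a multiplier. At $z=-1$ the left side
is at least $\mu b/(b+1)-1$, which is positive for large $b$. It is negative
as $z\to-\infty$. Hence there is a multiplier $z<-1$. $\square$
\medskip

In summary, broadly distributed delays suppress chaos in
Eq.~(\ref{model}) for almost all initial conditions. For
$\epsilon_-<\epsilon<\epsilon_+$ they do so on every graph whose minimum
degree is a large enough multiple of $\sqrt{\ln\Lambda}$. Below this
interval each map is unstable even under a constant input, and above it the
topology matters. Some questions remain open. Our constant $\delta$ comes
from compactness and has not been evaluated, so the theorems do not locate
the transition at the moderate widths simulated in \cite{mm}. Condition
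(\ref{disk}) is only shown to be sufficient, and the case $\epsilon=1$ is not
covered. Since the proof of Theorem 1 uses the randomness only through the
single number $\kappa$, it applies equally to delays that are designed, or
set by distances, whenever $\kappa$ is small.

\begin{thebibliography}{99}
\bibitem{note} For the complete graph $\lambda\ge-1/(N-1)$. For a ring with
$b/2$ neighbors on each side, the eigenvalues have the form
$[\sin((b+1)\theta)/\sin\theta-1]/b$ with $0\le\theta\le\pi/2$. They are at
least $-[1+1/\sin(\pi/(b+1))]/b$, which tends to $-1/\pi>-1/3$. For a ring
to which each other link is added with a fixed probability, $\mathbb{E}\eta$
is within $O(1)$ in norm of a positive semidefinite matrix. With high
probability $\|\eta-\mathbb{E}\eta\|=O(\sqrt N)$, by the inequality quoted
in Lemma 1, and all degrees are of order $N$. Hence
$\lambda\ge-O(N^{-1/2})$.
\end{thebibliography}

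\end{document}
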